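\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}

\title{On the sharp condition for flexibility of 2D Euler steady states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study steady Euler flows on smooth bounded simply connected planar domains that have no stagnation point on the boundary and satisfy $\Delta\psi=F(\psi)$ with $F$ Lipschitz. Elgindi and Huang proved that if $\psi$ is a $C^k$ Morse function with several critical points, $k\ge6$, and $\Delta-F'(\psi)$ is invertible, then $\psi$ is a $C^{\lfloor k/2\rfloor-1}$ limit of smooth steady states that solve no equation of this form. We show that on a generic domain such an approximation exists if and only if $\psi$ has several critical points or a degenerate one, and that it then takes place in $C^k$. No Morse condition and no spectral condition is needed. On an arbitrary domain the same equivalence holds under a condition weaker than invertibility. In particular, among Arnold-stable steady states with several critical points, those solving a semilinear equation are nowhere dense.
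\end{abstract}

\section{Introduction}

The steady solutions of the two-dimensional Euler equation are the first candidates for its long-time limits, so one would like to know what the set of steady solutions looks like near a given one. This question has been approached through stability \cite{Arnold}, through rigidity \cite{HN17,HN19,EHSX}, and through flexibility \cite{CS,CDG,CZEW,EH,HXZ}. Here we ask near which steady states the vorticity is forced to be a function of the stream function.

\subsection{Steady states and semilinear equations}

Throughout, $\Omega\subset\R^2$ is bounded and simply connected with smooth boundary. A \emph{steady state} is a function $\psi\in C^3(\bar\Omega)$ with
\begin{equation}\label{SE}
\nabla^\perp\psi\cdot\nabla\Delta\psi=0\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\partial\Omega,
\end{equation}
where $\nabla^\perp=(-\partial_y,\partial_x)$. It satisfies \emph{Arnold's criterion} if
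\begin{equation}\label{ASC}
\nabla\Delta\psi=M\nabla\psi\qquad\text{with}\qquad 0<\inf M\le\sup M<\infty .
\end{equation}
A \emph{Morse function} has only nondegenerate critical points, none of them on $\partial\Omega$.\footnote{The last requirement is what guarantees an interior saddle when there are several critical points, a fact used in \cite{EH}. See Remark \ref{rem:bdry} for boundary critical points.}

\begin{definition}
A steady state $\psi$ is \emph{semilinear} if $\Delta\psi=F(\psi)$ for some function $F$. It is \emph{multivalued} if there are non-critical points $p,q\in\Omega$ with $\psi(p)=\psi(q)$ and $\Delta\psi(p)\ne\Delta\psi(q)$.
\end{definition}

A multivalued steady state is not semilinear, and every steady state close to it in $C^2$ is again multivalued. Elgindi, Huang, Said and Xie \cite{EHSX} proved that non-radial analytic steady states on analytic domains are semilinear. Our starting point is the following theorem, which shows that the smooth class behaves differently.

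\begin{theorem}[Elgindi--Huang \cite{EH}]\label{thm:EH}
Let $k\ge6$ and let $\psi_0\in C^k(\bar\Omega)$ be a Morse steady state with more than one critical point. Suppose that $\Delta\psi_0=F(\psi_0)$ and that $\Delta-F'(\psi_0)$ is invertible with Dirichlet conditions. Then $\psi_0$ is a limit in $C^{\lfloor k/2\rfloor-1}$ of smooth steady states that are not semilinear. They can be taken to satisfy \eqref{ASC} when $F'(\psi_0)>0$ on $\bar\Omega$.
\end{theorem}

Invertibility is also assumed in the local theories of \cite{CS,CDG}, and Elgindi \cite[Section 3.2]{E} singles out nontrivial kernels as the main obstacle to understanding the set of steady states. Kernels occur on every domain, for instance at the first Dirichlet eigenfunction. They have been handled near explicit flows on the torus, such as the Kolmogorov flow \cite{CZEW} and the cellular flow \cite{EH}.

\subsection{Main Results}

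Our standing assumption is
\begin{equation}\label{H}
\psi_0\in C^k(\bar\Omega),\qquad \Delta\psi_0=F(\psi_0)\text{ with $F$ Lipschitz},\qquad \psi_0=0\text{ and }\nabla\psi_0\ne0\text{ on }\partial\Omega. \tag{H}
\end{equation}
For $k\ge4$, every semilinear Morse steady state of class $C^k$ satisfies \eqref{H} (Lemma \ref{lem:ratio}), and \eqref{H} implies that $F$ is $C^1$ on the range of $\psi_0$ (Lemma \ref{lem:F}). We write $L=\Delta-F'(\psi_0)$ and let $K$ be the kernel of $L$ in $H^2\cap H^1_0$. A \emph{regular streamline} is a component of $\{\psi_0=c\}$, where $c\neq0$ is a regular value. On an arbitrary domain, invertibility will be replaced by the condition
\begin{equation}\label{ND}
\phi\in K\ \text{ and }\ \oint_\Gamma\frac{\phi}{|\nabla\psi_0|}\,dl=0\text{ for every regular streamline }\Gamma\quad\Longrightarrow\quad\phi=0. \tag{ND}
\end{equation}
On a generic domain it will be dropped altogether. To give this a meaning, let $\D$ be the unit disk and let $\mathcal E$ be the Baire space of smooth embeddings $\Phi:\bar\D\to\R^2$, with the $C^\infty$ topology. In Section \ref{sec:generic} we define a dense $G_\delta$ set $\mathcal G\subset\mathcal E$, which does not depend on $k$, $F$ or $\psi_0$. We call $\Omega$ \emph{generic} if $\Omega=\Phi(\D)$ for some $\Phi\in\mathcal G$.

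\begin{theorem}\label{thm:main}
Let $6\le k\le\infty$ and let $\psi_0$ satisfy \eqref{H}. Assume that $\Omega$ is generic or that \eqref{ND} holds.
\begin{itemize}
\item[(1)] If $\psi_0$ has more than one critical point, or has a degenerate critical point, then every $C^k(\bar\Omega)$ neighborhood of $\psi_0$ contains a multivalued steady state $\tilde\psi\in C^\infty(\bar\Omega)$.
\item[(2)] Otherwise, every steady state in some $C^2(\bar\Omega)$ neighborhood of $\psi_0$ is semilinear.
\end{itemize}
If $F'(\psi_0)>0$ on $\bar\Omega$, then \eqref{ND} is automatic, and in (1) one can take $\tilde\psi$ to satisfy \eqref{ASC} and to be linearly stable in $L^2$ of vorticity.
\end{theorem}

This improves Theorem \ref{thm:EH} in three ways. Invertibility is removed on generic domains and weakened on all domains. The Morse condition is removed, and the condition on the critical points becomes necessary and sufficient. Finally, no derivative is lost.

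\begin{remark}
Condition \eqref{ND} holds whenever $-L\ge0$, since nonzero elements of $K$ then have a sign. It therefore holds for the first Dirichlet eigenfunction of any $\Omega$. A non-Morse example is the solution of $\Delta\psi_0=1$ on the image of $\D$ under $z\mapsto z/(1-qz^2)$ with $q=\sqrt2-1$. By the explicit formula in \cite[Section 2.2]{EH}, its critical point at the origin is degenerate, so part (1) applies.
\end{remark}

It was deduced in \cite{EH} that analytic steady states need not be dense among smooth ones. Since no derivative is lost here, we can show that multivalued steady states are in fact typical.

\begin{cor}\label{cor:dense}
Let $6\le k\le\infty$. In each of the following classes of $C^k$ steady states, with the $C^k$ topology, the multivalued states are open and dense, and hence the semilinear ones are nowhere dense:
\begin{itemize}
\item on any $\Omega$, the nonzero steady states that satisfy \eqref{ASC} and have more than one critical point;
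\item on a generic $\Omega$, the Morse steady states with more than one critical point.
\end{itemize}
\end{cor}

The proof of Theorem \ref{thm:main} also gives the following.

\begin{cor}\label{cor:isolated}
Let $\Omega$ be generic, let $6\le k\le\infty$, and let $\psi_0$ satisfy \eqref{H}. Every $C^k$ neighborhood of $\psi_0$ contains a smooth steady state that is not of the form $\lambda\,\psi_0\circ\iota$ with $\lambda\in\R$ and $\iota$ an isometry of $\Omega$.
\end{cor}

\subsection{Discussion}

Drivas and Elgindi \cite[Problem 1]{DE} conjectured that steady states with $C^1$ vorticity are never isolated modulo scaling and isometries. Enciso, Fern\'andez and Nualart \cite{EFN} recently found steady states on annular domains whose vorticity is isolated in $L^\infty$ or in $W^{k,\infty}$, and they note that the conjecture itself is open. Corollary \ref{cor:isolated} confirms it on generic domains for the class \eqref{H} with $k\geq6$.

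The set $\mathcal G$ comes from a category argument, and we have no way to test whether a given domain is generic. We do not know the answer to the following question.

\begin{question}
Does Theorem \ref{thm:main} hold on every $\Omega$ without \eqref{ND}?
\end{question}

The questions on nonlinear stability raised in \cite{EH} are not addressed here.

\subsection{Main conceptual and technical ideas}

\subsubsection{Localizing the nonlinearity}
As in \cite{EH}, we change the vorticity near one component of a disconnected level set. We do so by adding to the equation a term $\mathbf 1_A\,g(\psi)$, where $A$ is a fixed annulus. The problem then stays semilinear, and no transport operator has to be inverted. Using different nonlinearities in different regions is standard in the construction of concentrated vortices \cite{CLW,LWZ}. Finitely many further terms of the same kind absorb the cokernel of $L$, in the spirit of \cite{CZEW} and \cite[Section 3]{EH}. Condition \eqref{ND}, a relative of the transversality condition in \cite{CS}, is what makes this possible.

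\subsubsection{Avoiding the loss of derivatives}
The function $F$ may have only about $k/2$ derivatives, but this happens only at the extreme values of $\psi_0$, where the vanishing of $\nabla\psi_0$ compensates for it. A second difficulty is that Schauder estimates fail in $C^k$. We show that they do hold for right-hand sides that are functions of $\psi$.

\subsubsection{Unfolding a degenerate critical point}
If all level sets are connected, we must first create a saddle by changing only $F$. Were this impossible at first order, a derivative of the Green function with pole at a degenerate critical point would be orthogonal to all functions of $\psi_0$. We exclude this by a sign argument: near the pole, the streamlines are squeezed into a region where the singular kernel has a sign.

\subsubsection{Removing the spectral condition}
The restriction of $\psi_0$ to the inside of a streamline near $\partial\Omega$ is again a steady state. On the smaller domain $L$ is invertible, by the strict monotonicity of eigenvalues familiar from the Morse index theorem \cite{Smale}. This gives flexibility on an open set of domains whose closure contains $\Omega$. A generic $\Omega$ lies on the boundary of none of countably many such open sets, as in Fort's theorem on semicontinuous maps \cite{Fort}.

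\subsection{Outline of the paper}
Section \ref{sec:split} treats steady states with a disconnected level set. Section \ref{sec:unfold} shows how to produce such a level set from a degenerate critical point. Section \ref{sec:generic} deals with generic domains and completes the proofs of the main results. The elliptic estimates are collected in the appendices.

\section{On the construction of multivalued steady states}\label{sec:split}

We say that a function $\psi$ vanishing on $\partial\Omega$ \emph{splits} if $\{\psi=c\}$ is disconnected for some regular value $c\ne0$. The set of such values $c$ is open, and splitting persists under $C^1$-small perturbations.

\begin{proposition}\label{prop:split}
Let $4\le k<\infty$. If $\psi_0$ satisfies \eqref{H} and \eqref{ND} and splits, then it is a $C^k(\bar\Omega)$ limit of smooth multivalued steady states. If $F'(\psi_0)>0$ on $\bar\Omega$, these satisfy \eqref{ASC} and are linearly stable.
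\end{proposition}

In this section and the next, $k\ge4$ is finite, $n=k-2$, and $[a,b]=\psi_0(\bar\Omega)$. We use the standard Schauder and $W^{2,p}$ theory \cite{GT} freely.

\subsection{Regularity and smoothing of $F$}

\begin{lemma}\label{lem:F}
Under \eqref{H}, we can write $F=H+R_a+R_b$ on $[a,b]$, where $H\in C^n_c(\R)$ and the following holds for $e\in\{a,b\}$. If $e=0$, then $R_e=0$. Otherwise $R_e$ is continuous on $\R$, is $C^n$ away from $e$, is supported in a short subinterval of $[a,b]\setminus\{0\}$ with endpoint $e$, and satisfies
\begin{equation}\label{Re}
R_e^{(i)}(t)=o\big(|t-e|^{n/2-i}\big)\quad\text{as }t\to e,\qquad 0\le i\le n.
\end{equation}
\end{lemma}

\begin{proof}
Let $c\in(a,b)$, and suppose first that $F(c)\ge0$. Then $u=\psi_0-c$ satisfies $\Delta u-Vu\ge0$ with $V$ bounded. Take a disk in $\{u<0\}$ whose boundary touches $\{u=0\}$ at a point of $\Omega$. By Hopf's lemma this point is not critical. If $F(c)<0$, argue with $-u$. In both cases $c$ is attained at an interior non-critical point. Since $F(\psi_0)=\Delta\psi_0\in C^n$, the function $F$ is $C^n$ near $c$. If $0$ is an endpoint of $[a,b]$, then $F$ is $C^n$ up to $0$, because $\nabla\psi_0\ne0$ on $\partial\Omega$.

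Suppose $a\ne0$, so that $a$ is attained at an interior point. The strong maximum principle gives $F(a)>0$. Along some line through this point we thus have $\psi_0=a+y^2\beta(y)$ with $\beta\in C^n$ and $\beta(0)>0$. Using $s=y\sqrt{\beta(y)}$ as a coordinate, we see that the even function $F(a+s^2)$ is $C^n$ near $s=0$. Its Taylor polynomial of order $n$ has the form $P(s^2)$, and the $i$-th derivative of the remainder is $o(|s|^{n-i})$. Applying $(\frac1{2s}\partial_s)^i$ shows that $F(t)-P(t-a)$ satisfies \eqref{Re} as $t\downarrow a$. Let $R_a$ be this function, cut off to a neighborhood of $a$ and extended by zero. The endpoint $b$ is treated in the same way. Then $F-R_a-R_b\in C^n([a,b])$, and we let $H$ be an extension of it.
\end{proof}

From now on $F$ denotes the extension $H+R_a+R_b$. It lies in $C^1(\R)$, and in $C^2(\R)$ if $k\ge6$. Set
\[
[R]_e=\max_{0\le i\le n}\ \sup_{t\ne e}|t-e|^{i-n/2}|R^{(i)}(t)|.
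\]
Fix a smooth $\vartheta$ equal to $0$ on $(-\infty,2]$ and to $1$ on $[3,\infty)$. Let $H_\delta$ and $R_{e,\delta}$ be mollifications of $H$ and of $\vartheta(|t-e|/\delta)R_e(t)$, at a scale less than $\delta$ and so small that the errors are at most $\delta^n$ in $C^n$. Then $R_{e,\delta}$ is supported in $[a+\delta,b-\delta]$, uniformly away from $0$. By \eqref{Re}, the smooth functions $F_\delta=H_\delta+R_{a,\delta}+R_{b,\delta}$ satisfy, as $\delta\to0$,
\begin{equation}\label{Fdelta}
\|F_\delta-F\|_{C^0}\le C\delta^{n/2},\qquad \|F_\delta-F\|_{C^1}+\|H_\delta-H\|_{C^n}+\sum_e[R_{e,\delta}-R_e]_e\to0 .
\end{equation}

\subsection{Construction of the perturbation}\label{sec:pert}

Let $\Gamma\subset\{\psi_0=c\}$ be a regular streamline. Let $I\ni c$ be an open interval whose closure consists of nonzero regular values, let $A$ be the component of $\psi_0^{-1}(I)$ containing $\Gamma$, and let $g\in C_c^\infty(I)$. We call
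\[
G[\psi]=\mathbf 1_A\,g(\psi)
\]
a \emph{band term} around $\Gamma$. The annulus $A$ meets $\{\psi_0=c\}$ only in $\Gamma$, and $\psi_0\in\partial I$ on $\partial A$. Hence there is a fixed $\zeta\in C_c^\infty(A)$ such that, for all $\psi\in C^1$ uniformly close to $\psi_0$,
\begin{equation}\label{band}
G[\psi]=\zeta g(\psi),\qquad \nabla G[\psi]=\mathbf 1_A\,g'(\psi)\nabla\psi .
\end{equation}

Assume \eqref{ND} and let $d=\dim K\ge0$. The functionals $\phi\mapsto\oint_\Gamma\phi\,|\nabla\psi_0|^{-1}dl$ span the dual of $K$, so some $\Gamma_1,\dots,\Gamma_d$ give a basis. Take band terms $G_i$ around $\Gamma_i$ with $g_i\ge0$ and $\int g_i=1$, and put $\eta_i=G_i[\psi_0]$. We choose the intervals $I_i$ so short that, by the coarea formula, the functionals $\phi\mapsto\int_\Omega\phi\,\eta_i$ are still a basis. Let $X$ be the space of functions in $W^{2,4}\cap H_0^1\subset C^1(\bar\Omega)$ that are $L^2$-orthogonal to $K$. By the Fredholm alternative,
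\[
\mathcal L:X\times\R^d\to L^4,\qquad \mathcal L(v,\mu)=Lv-\sum_{i=1}^d\mu_i\eta_i
\]
is an isomorphism. We write $Sr\in X$ for the first component of $\mathcal L^{-1}r$.

Let $G_0$ be one more band term, or else let $G_0[\psi]=g(\psi)$ with $g\in C^\infty(\R)$. Consider the problem
\begin{equation}\label{eq}
\Delta\psi=F_\delta(\psi)+\delta G_0[\psi]+\sum_{i=1}^d\mu_iG_i[\psi]\ \text{ in }\Omega,\qquad\psi=0\ \text{ on }\partial\Omega.
\end{equation}

\begin{lemma}\label{lem:fixed}
For small $\delta>0$, \eqref{eq} has a solution $(\psi_\delta,\mu)\in C^\infty(\bar\Omega)\times\R^d$ with $\|\psi_\delta-\psi_0\|_{C^1}+|\mu|\le C_0\delta$. The function $\psi_\delta$ is a steady state, and $\nabla\Delta\psi_\delta=M_\delta\nabla\psi_\delta$, where $M_\delta$ is smooth, $\nabla^\perp\psi_\delta\cdot\nabla M_\delta=0$, and $M_\delta\to F'(\psi_0)$ uniformly. If $k\ge6$, then
\begin{equation}\label{expansion}
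\|\psi_\delta-\psi_0-\delta v\|_{C^1}\le C\delta^2,\qquad v=S\big(G_0[\psi_0]\big).
\end{equation}
\end{lemma}

\begin{proof}
With $\psi=\psi_0+u$ and $u\in X$, the problem reads $\mathcal L(u,\mu)=\mathcal N_\delta(u,\mu)$, where
\[
\mathcal N_\delta(u,\mu)=F_\delta(\psi_0+u)-F(\psi_0)-F'(\psi_0)u+\delta G_0[\psi_0+u]+\sum_i\mu_i\big(G_i[\psi_0+u]-\eta_i\big).
\]
By \eqref{Fdelta}, $\|\mathcal L^{-1}\mathcal N_\delta(0,0)\|\le C\delta$. On the ball of radius $2C\delta$, the derivative of $\mathcal N_\delta$ in $u$ is multiplication by $F_\delta'(\psi_0+u)-F'(\psi_0)+O(\delta)=o(1)$, and its derivative in $\mu$ is $O(\delta)$. So $\mathcal L^{-1}\mathcal N_\delta$ is a contraction of this ball. By \eqref{band}, the right side of \eqref{eq} is a smooth function of the position and of $\psi$, so the resulting solution is smooth. Differentiating \eqref{eq} with the help of \eqref{band} gives the statements about $M_\delta$, and hence \eqref{SE}. If $k\ge6$, then $F\in C^2$ and $\|F_\delta-F\|_{C^0}\le C\delta^2$. At the fixed point we then have $\mathcal N_\delta=\delta G_0[\psi_0]+O(\delta^2)$ uniformly, which gives \eqref{expansion}.
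\end{proof}

\subsection{Convergence without loss of derivatives}

\begin{lemma}\label{lem:conv}
The solutions of Lemma \ref{lem:fixed} converge to $\psi_0$ in $C^k(\bar\Omega)$.
\end{lemma}

\begin{proof}
We discuss $R_{a,\delta}$ when $a\ne0$; the function $R_{b,\delta}$ is handled symmetrically. Put $\Psi=\psi_\delta-a+2C_0\delta$, which is positive on $\bar\Omega$. The support of $R_{a,\delta}(\psi_\delta)$ lies in a fixed compact subset of $\Omega$. On this support $\psi_\delta-a\ge\delta$, so $\psi_\delta-a$ is comparable to $\Psi$.

\emph{Step 1: a bound in $C^{n+1,1/2}$.} Since $F_\delta$ is bounded in $C^1$, the family $\psi_\delta$ is bounded in $C^{2,1/2}(\bar\Omega)$. Taylor's formula and $\Psi>0$ then give $|\nabla\psi_\delta|^2\le C\Psi$ on compact subsets of $\Omega$. Suppose that $\psi_\delta$ is bounded in $C^j$ for some $2\le j\le n$. A derivative of order $j$ of $R_{a,\delta}(\psi_\delta)$ is a sum of products of $R_{a,\delta}^{(i)}(\psi_\delta)$ with $i$ derivatives of $\psi_\delta$ of total order $j$. At least $2i-j$ of these factors have order one. Each product is therefore bounded by
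\[
C\,\Psi^{\,n/2-i+\max(i-j/2,\,0)}\le C.
\]
Thus $\Delta\psi_\delta$ is bounded in $C^j$, and $\psi_\delta$ is bounded in $C^{j+1,1/2}$. By induction $\psi_\delta$ is bounded in $C^{n+1,1/2}(\bar\Omega)$, and so $\psi_\delta\to\psi_0$ in $C^{n+1}=C^{k-1}$.

\emph{Step 2: the interior.} Let $\Omega'\Subset\Omega$ and $\varepsilon>0$. By \eqref{Fdelta} we can fix $\delta_0$ such that
\[
\|H_\delta-H_{\delta_0}\|_{C^n}+\sum_e[R_{e,\delta}-R_{e,\delta_0}]_e\le\varepsilon\qquad\text{for all }\delta<\delta_0.
\]
Let $w_\delta$ solve $\Delta w_\delta=(F_\delta-F_{\delta_0})(\psi_\delta)$ with zero boundary values. By \eqref{eq} and Step 1, $\Delta(\psi_\delta-w_\delta)$ converges in $C^{n+1}$ as $\delta\to0$. Hence $\psi_\delta-w_\delta$ converges in $C^k$.

Split $w_\delta$ into the three parts coming from $H$, $R_a$ and $R_b$. Each is $O(\varepsilon)$ in $L^\infty$. We have $(R_{a,\delta}-R_{a,\delta_0})(\psi_\delta)=R(\Psi)$ for a smooth $R$ with $|R^{(i)}(t)|\le C\varepsilon t^{n/2-i}$ for $t>0$ and $i\le n$. Apply Lemma \ref{lem:end1} to the first part and Lemma \ref{lem:end2} to the other two, on disks of a fixed radius centered in $\Omega'$. This gives $|D^kw_\delta|\le C\varepsilon$ on $\Omega'$, with $C$ independent of $\varepsilon$ and $\delta$. As $\varepsilon$ is arbitrary, $D^k\psi_\delta$ is uniformly Cauchy on $\Omega'$.

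\emph{Step 3: the boundary.} Near a boundary point, let $\theta_\delta$ be the argument of $\nabla\psi_\delta$. We use the identities
\[
|\nabla\psi_\delta|^2\nabla\theta_\delta=D^2\psi_\delta\,\nabla^\perp\psi_\delta,\qquad \operatorname{div}\big(|\nabla\psi_\delta|^2\nabla\theta_\delta\big)=\nabla^\perp\psi_\delta\cdot\nabla\Delta\psi_\delta=0,
\]
the second of which was exploited by Hamel and Nadirashvili \cite{HN19}. The coefficient $|\nabla\psi_\delta|^2$ is bounded below and is bounded in $C^{n,1/2}$. On $\partial\Omega$, $\theta_\delta$ is the argument of a unit normal, which is smooth and independent of $\delta$. So $\theta_\delta$ is bounded in $C^{n+1,1/2}$ up to the boundary, and consequently $D^2\psi_\delta\nabla^\perp\psi_\delta$ converges in $C^n$ near $\partial\Omega$. The trace $\Delta\psi_\delta$ also converges in $C^n$ near $\partial\Omega$, since $R_{e,\delta}(\psi_\delta)=0$ there. A symmetric $2\times2$ matrix is a smooth function of its trace, a nonzero vector, and the image of that vector. Therefore $D^2\psi_\delta$ converges in $C^n$ near $\partial\Omega$.
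\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:split}}

\begin{proof}
Choose a regular value $c\ne0$, different from the levels of $\Gamma_1,\dots,\Gamma_d$, whose level set has two distinct components $\Gamma$ and $\Gamma'$. Take the intervals $I_1,\dots,I_d$ so short that they omit $c$. Let $G_0$ be a band term around $\Gamma$ with $g(c)=1$. For small $\delta$, there are non-critical points $p$ near $\Gamma$ and $q$ near $\Gamma'$ with $\psi_\delta(p)=\psi_\delta(q)=c$. By \eqref{eq},
\[
\Delta\psi_\delta(p)=F_\delta(c)+\delta,\qquad\Delta\psi_\delta(q)=F_\delta(c).
\]
So $\psi_\delta$ is multivalued, and $\psi_\delta\to\psi_0$ in $C^k$ by Lemma \ref{lem:conv}.

If $F'(\psi_0)>0$, then $M_\delta>0$ on $\bar\Omega$ for small $\delta$, which is \eqref{ASC}. Linear stability follows from Arnold's argument \cite{Arnold}. The linearized Euler equation is $\partial_t\omega+\nabla^\perp\psi_\delta\cdot\nabla(\omega-M_\delta\Delta^{-1}\omega)=0$. Since $\nabla^\perp\psi_\delta\cdot\nabla M_\delta=0$, it conserves $\int|\nabla\Delta^{-1}\omega|^2+M_\delta^{-1}\omega^2$, which is comparable to $\|\omega\|_{L^2}^2$.
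\end{proof}

\begin{remark}\label{rem:bdry}
In this section, the condition $\nabla\psi_0\neq0$ on $\partial\Omega$ was used only in Lemmas \ref{lem:F} and \ref{lem:conv}. Suppose instead that $F\in C^m$ with $m\ge1$, and let $F_\delta$ be smooth with $\|F_\delta-F\|_{C^m}\le\delta$. If $\psi_0$ splits and satisfies \eqref{ND}, the same construction and the usual bootstrap give smooth multivalued steady states converging in $C^{m+1,\alpha}$ for every $\alpha<1$. In \cite{EH} one has $m=\lfloor k/2\rfloor-1$.
\end{remark}

\section{Flexibility near degenerate critical points}\label{sec:unfold}

\begin{proposition}\label{prop:unfold}
Let $6\le k<\infty$ and let $\psi_0$ satisfy \eqref{H} and \eqref{ND}. Suppose that $\psi_0$ does not split, and that it has more than one critical point or a degenerate one. Then $\psi_0$ is a $C^k$ limit of smooth functions $\psi_\delta$ that split and satisfy \eqref{H} and \eqref{ND}, with smooth nonlinearities $\tilde F_\delta\to F$ in $C^1_{\rm loc}$.
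\end{proposition}

We take $\psi_\delta$ from Lemma \ref{lem:fixed} with $G_0[\psi]=g(\psi)$, so that $v=S(g(\psi_0))\in C^2(\bar\Omega)$. The task is to choose $g$ so that $\psi_\delta$ splits.

\subsection{Critical points of functions that do not split}

A \emph{valley} of $\psi$ is a rectangle in $\Omega$, with Cartesian coordinates $z=(x,y)$, in which $\psi_{yy}>0$ and each vertical segment contains a zero $y=\gamma(x)$ of $\psi_y$. Its \emph{profile} is $f(x)=\psi(x,\gamma(x))$. A \emph{hump} of $f$ is a triple $x_1<x_2<x_3$ with $f(x_2)>\max(f(x_1),f(x_3))$.

\begin{lemma}\label{lem:top}
Let $\psi\in C^2(\bar\Omega)$ vanish on $\partial\Omega$, and suppose that $\psi$ does not split.
\begin{itemize}
\item[(1)] The subsets $\{\psi<t\}$, $\{\psi\le t\}$ and $\{\psi>t\}$ of $\bar\Omega$ are connected for every $t$.
\item[(2)] No valley of $\psi$ has a profile with a hump.
\item[(3)] If $\psi$ satisfies \eqref{H}, then $F(c)\ne0$ for every critical value $c$.
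\end{itemize}
\end{lemma}

\begin{proof}
For a regular value $t\ne0$, the level set is empty or is one Jordan curve, and (1) is clear. Such values are dense by Sard's theorem. The general case follows by taking increasing unions of connected sets, or decreasing intersections of compact connected sets.

Let $p\in\Omega$ and $c=\psi(p)$. Suppose that an arc $\sigma\subset\{\psi\le c\}$ through $p$ has its endpoints in $\{\psi<c\}$, and that a second arc $\tau$, with $\tau\setminus\{p\}\subset\{\psi>c\}$, crosses $\sigma$ at $p$. Close up $\sigma$ by a path in $\{\psi<c\}$. The resulting loop lies in $\{\psi\le c\}$, and its winding numbers about the two halves of $\tau$ differ by one. This contradicts the connectedness of $\{\psi>c\}$, so no such pair of arcs exists.

Given a hump, we may assume that $x_2$ maximizes $f$ on $[x_1,x_3]$. The graph of $\gamma$ over $[x_1,x_3]$ and the segment $x=x_2$ then form such a pair, which proves (2). If $p$ is critical and $F(c)=0$, then $|\Delta\psi|\le C|\psi-c|$. By Proposition \ref{prop:HW}, $\psi-c$ has alternating signs on four short rays from $p$. These again form such a pair, which proves (3).
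\end{proof}

Let $p$ be a critical point of $\psi_0$ with $\Delta\psi_0(p)>0$. Choose coordinates centered at $p$ in which $D^2\psi_0(p)$ is diagonal and $\partial_y^2\psi_0(p)>0$. A small rectangle around $p$ is then a valley, with $\gamma,f\in C^{k-1}$ and $\gamma(0)=\gamma'(0)=f'(0)=0$. By Taylor's formula in $y$,
\begin{equation}\label{chart}
\psi_0=f(x)+s^2,\qquad s=(y-\gamma(x))\beta(x,y),\qquad \beta\in C^{k-2},\quad\beta>0,
\end{equation}
and we may assume $\partial_ys>0$. For a function $u$ we write $\bar u(x)=u(x,\gamma(x))$.

Since $\psi_\delta\to\psi_0$ in $C^2$, a fixed smaller rectangle is a valley of $\psi_\delta$, with $\gamma_\delta=\gamma+O(\delta)$. Its profile $f_\delta$ converges uniformly to $f$, and
\begin{equation}\label{profile}
f_\delta'(x)=f'(x)+\delta\,\bar v'(x)+O(\delta^2).
\end{equation}
Indeed, with $Z=\partial_x+\gamma'(x)\partial_y$ we have $f_\delta'(x)=Z\psi_\delta(x,\gamma_\delta(x))$, because $\partial_y\psi_\delta$ vanishes at that point. Differentiating $\partial_y\psi_0(x,\gamma(x))=0$ shows that $\partial_yZ\psi_0=0$ on the graph of $\gamma$. So $Z\psi_0(x,\gamma_\delta(x))=f'(x)+O(\delta^2)$, and \eqref{profile} follows from \eqref{expansion}.

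\subsection{A critical value in the interior of the range}

\begin{lemma}\label{lem:tip}
In the setting of Proposition \ref{prop:unfold}, suppose that $\psi_0$ has a critical value $c\in(a,b)$. Then there is $g$ such that $\psi_\delta$ splits for all small $\delta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:top}(3), after replacing $\psi_0$ by $-\psi_0$ if necessary, $F(c)>0$. Call a critical point at level $c$ a \emph{tip} if it lies in the closure of $\{\psi_0<c\}$. Tips exist. Otherwise all critical points at level $c$ would be local minima, and they would form a nonempty proper subset of $\{\psi_0\le c\}$ that is both open and closed.

Consider the valley around a tip. Since $f$ has no hump, $\{f<c\}$ is an interval, and $0$ is one of its endpoints. After reflecting and shrinking the valley, $f<c$ for $x<0$ and $f\ge c$ for $x\ge0$. So the valley contains no other tip. The set of tips is closed, and is therefore finite. Moreover, \eqref{chart} and $c-f(x)\le Cx^2$ show that in the valley
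\begin{equation}\label{cone}
\psi_0(z)<c\quad\Longrightarrow\quad x<0\ \text{ and }\ |y|\le C|x|.
\end{equation}

Let $t\uparrow c$ through nonzero regular values, and let $T(t)$ be the mass of the measure $|\nabla\psi_0|^{-1}dl$ on the Jordan curve $\{\psi_0=t\}$. These curves come arbitrarily close to a tip, near which $|\nabla\psi_0|\le C|z|$. Their diameters are bounded below, since each encloses $\{\psi_0<t\}$ or $\{\psi_0>t\}$. Hence $T(t)\to\infty$. Outside any neighborhood of the tips, the curves accumulate only at non-critical points, so the mass there stays bounded. Let $\nu_t$ be the measure normalized to have mass one. Along a subsequence, $\nu_t$ converges weakly to a measure supported on the tips. Let $p$ be an atom of the limit, and use the coordinates at $p$. By \eqref{cone}, $-x/|z|^2\ge(C|z|)^{-1}$ on the support of $\nu_t$ near $p$. Therefore
\begin{equation}\label{blow}
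\int\frac{-x}{|z|^2}\,d\nu_t\to\infty .
\end{equation}

Suppose that $v_x(p)=0$ for every $g$. Then Lemma \ref{lem:green} gives $|\int x|z|^{-2}g(\psi_0)\,dz|\le C\int|g(\psi_0)|\,dz$. Letting $g$ tend to a Dirac mass at $t$ and using the coarea formula, we contradict \eqref{blow}. By linearity we can thus choose $g$ with $\bar v'(0)=v_x(p)<0$. For small $\delta$, \eqref{profile} gives $f_\delta'(0)<0$, while $f_\delta(x_1)<f_\delta(0)$ for a fixed $x_1<0$. So $f_\delta$ has a hump, and $\psi_\delta$ splits by Lemma \ref{lem:top}(2).
\end{proof}

\subsection{A degenerate extremum}

\begin{lemma}\label{lem:min}
In the setting of Proposition \ref{prop:unfold}, suppose that $\psi_0$ has a degenerate critical point at level $a$ or $b$. Then there is $g$ such that $\psi_\delta$ splits for all small $\delta$.
\end{lemma}

\begin{proof}
By symmetry we may assume that the level is $a$, so $F(a)>0$. The set $\{\psi_0=a\}$ is connected by Lemma \ref{lem:top}(1). Since $\partial\Omega$ is a component of $\{\psi_0=0\}$, we have $a\ne0$. Every point of $\{\psi_0=a\}$ is a degenerate minimum, because a nondegenerate one would be isolated. If at each of these points the profile were constant near $0$, the set would be a Jordan curve and would disconnect $\{\psi_0>a\}$. So we can pick a point $p$ of this set at which $f$ is not constant on any neighborhood of $0$. We have $f''(0)=0$, and $f'''(0)=0$ by minimality. As $f$ has no hump, after a reflection we get
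\begin{equation}\label{flat}
f(x)>a\ \text{ for }x>0,\qquad 0\le f(x)-a\le Cx^4,\qquad|f'(x)|\le C|x|^3 .
\end{equation}

It suffices to find $g$ with $\bar v'(0)=0$ and $\bar v''(0)<0$. For then \eqref{profile} and \eqref{flat} give
\[
f_\delta'(\pm\delta^{3/4})=\pm\delta^{7/4}\big(\bar v''(0)+o(1)\big),
\]
so $f_\delta$ has a hump. Suppose that there is no such $g$. By linearity there is $\lambda\in\R$ such that, with
\[
\ell(u)=\bar u''(0)-\lambda\bar u'(0)=u_{xx}(p)+\gamma''(0)u_y(p)-\lambda u_x(p),\qquad\Lambda=\ell\circ S,
\]
we have
\begin{equation}\label{vanish}
\Lambda\big(g(\psi_0)\big)=0\qquad\text{for all }g\in C^\infty(\R).
\end{equation}
By Lemma \ref{lem:green}, every Lipschitz function $r$ with $r(p)=0$ satisfies
\begin{equation}\label{Lambda}
\Big|\Lambda r-\int_\Omega\frac{y^2-x^2}{2\pi|z|^4}\,r\,dz\Big|\le C_1\int_\Omega\frac{|r|}{|z|}\,dz .
\end{equation}
Fix $\rho,\kappa>0$ so small that the disk $B_{2\rho}$ around $p$ lies in the valley, that $|\gamma(x)|\le|x|/4$ for $|x|\le2\rho$, and that
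\begin{equation}\label{sign}
\frac{y^2-x^2}{2\pi|z|^4}+\frac{C_1}{|z|}\le-\frac{\kappa}{x^2}\qquad\text{on }B_{2\rho}\cap\{|y|\le|x|/2\}.
\end{equation}
Take $0\le\zeta\in C_c^\infty(B_{2\rho})$ equal to $1$ on $B_\rho$. Take a smooth nonincreasing $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $h>0$, let $g_h(t)=\chi((t-a)/h^2)$ and write $g_h(\psi_0)=r_1-r_2+r_3$, where
\[
r_1=\zeta\,\chi(s^2/h^2),\qquad r_2=\zeta\big[\chi(s^2/h^2)-g_h(\psi_0)\big],\qquad r_3=(1-\zeta)g_h(\psi_0).
\]
We will show that $\Lambda r_1$ and $\Lambda r_3$ are $O(h)$, while $h^{-1}\Lambda r_2\to-\infty$. This contradicts \eqref{vanish}.

\emph{The term $r_3$.} For small $h$, the set $\{\psi_0\le a+2h^2\}$ is covered by finitely many fixed valleys, in each of which it lies in $\{|s|\le2h\}$. Its area is thus $O(h)$. Since $r_3=0$ on $B_\rho$, \eqref{Lambda} gives $\Lambda r_3=O(h)$.

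\emph{The term $r_1$.} Define $\Xi$ and $\Xi_1$ by $\Xi''(s)=\chi(s^2/h^2)$, $\Xi_1'=\Xi$ and $\Xi_1(0)=\Xi(0)=\Xi'(0)=0$. Then $|\Xi'|\le2h$, $|\Xi|\le2h|s|$ and $|\Xi_1|\le hs^2$. Put
\[
\alpha=\zeta|\nabla s|^{-2}\in C^3_c,\qquad \alpha_1=2\nabla\alpha\cdot\nabla s+\alpha\Delta s,\qquad W=\alpha\,\big[\Xi(s)-\alpha_1(p)\Xi_1(s)\big].
\]
Direct differentiation gives
\[
LW-r_1=\big(\alpha_1-\alpha_1(p)\zeta\big)\Xi'(s)+O(h|s|)=O(h|z|).
\]
This function is $C^1$, so $\Lambda(LW-r_1)=O(h)$ by \eqref{Lambda}. Next, $S(LW)=W-\Pi W$, where $\Pi$ is the orthogonal projection onto $K$. We have $\ell(W)=0$ because $\bar W\equiv0$, and $|\ell(\Pi W)|\le C\|W\|_{L^2}\le Ch$. Hence $\Lambda r_1=O(h)$.

\emph{The term $r_2$.} By \eqref{chart} and \eqref{flat}, $0\le r_2\le Cx^4/h^2$. By \eqref{Lambda}, $\Lambda r_2$ is at most the integral of $r_2$ against the left side of \eqref{sign}. On the support of $r_2$ we have $|s|\le2h$, and so $|y|\le|x|/4+C_2h$. In the region $|x|\le4C_2h$ the integrand is bounded, so this region contributes $O(h^2)$. On the rest of the support, \eqref{sign} applies. Fix $\varepsilon\in(0,\rho/2)$. For small $h$ we have $f-a\ge2h^2$ on $[\varepsilon,\rho/2]$, so $r_2=1$ on $\{\varepsilon\le x\le\rho/2,\ |s|\le h\}$. Therefore
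\[
\limsup_{h\to0}h^{-1}\Lambda r_2\le-\frac{\kappa}{C}\int_\varepsilon^{\rho/2}\frac{dx}{x^2},
\]
with $C$ independent of $\varepsilon$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\subsection{Conclusion of the proof of Proposition \ref{prop:unfold}}

\begin{proof}
If neither Lemma \ref{lem:tip} nor Lemma \ref{lem:min} applied, every critical point would be a nondegenerate extremum. By the Poincar\'e--Hopf theorem there would be exactly one, contrary to the assumption. So we can choose $g$ for which $\psi_\delta$ splits, and $\psi_\delta\to\psi_0$ in $C^k$ by Lemma \ref{lem:conv}.

Since $\psi_0$ does not split, each $\psi_0^{-1}(I_i)$ is connected, and hence $G_i[\psi_\delta]=g_i(\psi_\delta)$. Thus $\psi_\delta$ satisfies \eqref{H} with $\tilde F_\delta=F_\delta+\delta g+\sum_i\mu_ig_i$. The operator
\[
(u,\xi)\mapsto\big(\Delta-\tilde F_\delta'(\psi_\delta)\big)u-\sum_i\xi_i\,g_i(\psi_\delta)
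\]
converges in norm to $\mathcal L$, so it maps $X\times\R^d$ onto $L^4$ for small $\delta$. A Dirichlet kernel element of $\Delta-\tilde F'_\delta(\psi_\delta)$ with zero mean on every regular streamline of $\psi_\delta$ is orthogonal to the range of this operator, by the coarea formula. It therefore vanishes, and $\psi_\delta$ satisfies \eqref{ND}.
\end{proof}

\section{Flexibility and rigidity on generic domains}\label{sec:generic}

Call $\psi$ a \emph{good solution} if it is smooth up to the boundary, satisfies \eqref{H} with a nonlinearity in $C^\infty(\R)$, and its Schr\"odinger operator is invertible.

\begin{proposition}\label{prop:generic}
There is a dense $G_\delta$ set $\mathcal G\subset\mathcal E$ with the following property. Let $\Omega=\Phi(\D)$ with $\Phi\in\mathcal G$, and let $6\le k<\infty$. Then every $\psi_0$ satisfying \eqref{H} is a $C^k$ limit of good solutions on $\Omega$. If $\psi_0$ has more than one critical point or a degenerate one, these can be chosen to split.
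\end{proposition}

\subsection{Restriction to the inside of a streamline}

\begin{lemma}\label{lem:restrict}
Let $\Omega$ be arbitrary, and let $\psi_0$ satisfy \eqref{H} with $k\ge4$ and be positive in $\Omega$ near $\partial\Omega$. For small $t>0$, let $\Omega_t$ be the domain enclosed by the component of $\{\psi_0=t\}$ next to $\partial\Omega$. There are smooth diffeomorphisms $\Theta_t:\bar\Omega\to\bar\Omega_t$ that converge to the identity in $C^\infty$ as $t\to0$. Moreover, $L$ is invertible on $\Omega_t$ with Dirichlet conditions for all small $t>0$.
\end{lemma}

\begin{proof}
Smoothness of streamlines goes back to Nadirashvili \cite{N}; we need it uniformly up to the boundary. In a collar of $\partial\Omega$, let $x$ be arclength along the boundary and let $y$ be the distance to it. The level curves are graphs $y=Y(x,t)$, $0\le t\le t_0$, with $Y\in C^4$ and $Y(x,0)=0$. In the variables $(x,t)$, the equation for $\psi_0$ becomes an elliptic equation
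\[
\sum_{i,j}\mathsf a^{ij}(x,Y,DY)\,\partial_{ij}Y+\mathsf b(x,Y,DY)=F(t)
\]
with smooth $\mathsf a^{ij}$ and $\mathsf b$. The right side does not depend on $x$. Taking difference quotients in $x$ and applying boundary Schauder estimates, we find by induction that $\partial_x^jY\in C^{2,1/2}(\{0\le t\le t_0/2\})$ for all $j$. So $Y(\cdot,t)\to0$ in $C^\infty$. We can take $\Theta_t(x,y)=(x,y+\zeta(y)Y(x,t))$, where $\zeta$ is a cutoff supported in the collar with $\zeta(0)=1$.

Let $\lambda_j(t)$ be the Dirichlet eigenvalues of $-L$ on $\Omega_t$, where $\Omega_0=\Omega$. Pulling back by $\Theta_t$ and using the min-max principle gives $\lambda_j(t)\to\lambda_j(0)$. We also have $\lambda_j(t)>\lambda_j(0)$ for $t>0$. To see this, extend the first $j$ eigenfunctions of $\Omega_t$ by zero, and take a nonzero combination of them orthogonal to the first $j-1$ eigenfunctions of $\Omega$. If $\lambda_j(t)\le\lambda_j(0)$, this combination is an eigenfunction on $\Omega$ that vanishes on an open set, contradicting Proposition \ref{prop:HW}. So for small $t>0$ the finitely many negative eigenvalues remain negative, and all the others are positive.
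\end{proof}

\subsection{Proof of Proposition \ref{prop:generic}}

\begin{proof}
First, the conclusion holds on any domain if $L$ is invertible. In that case $d=0$, and Lemmas \ref{lem:fixed} and \ref{lem:conv} with $G_0=0$ give smooth solutions converging to $\psi_0$ in $C^k$. They split if $\psi_0$ does. If $\psi_0$ does not split but has several critical points or a degenerate one, we use Proposition \ref{prop:unfold} instead. In both cases the potentials converge uniformly to $F'(\psi_0)$, so the solutions are good for small $\delta$.

For each finite $k\ge6$, fix a countable base of the topology of $C^k(\bar\D)$. For $\mathcal U$ in one of these bases, let $\mathcal O(\mathcal U)$ be the set of $\Phi\in\mathcal E$ for which there is a good solution $\psi$ on $\Phi(\D)$ with $\psi\circ\Phi\in\mathcal U$. Define $\mathcal O'(\mathcal U)$ in the same way, with the added requirement that $\psi$ split.

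These sets are open. Indeed, pull the equation for $\psi$ back to $\D$ and keep its nonlinearity fixed. The implicit function theorem in $C^{k,1/2}(\bar\D)$ gives a nearby solution for every nearby $\Phi$. It is smooth by elliptic regularity, and the remaining requirements are open conditions. The boundary of an open set is closed and nowhere dense, so
\[
\mathcal G=\mathcal E\setminus\bigcup_{k,\,\mathcal U}\big(\partial\mathcal O(\mathcal U)\cup\partial\mathcal O'(\mathcal U)\big)
\]
is a dense $G_\delta$ set.

Let $\Phi\in\mathcal G$ and let $\psi_0$ satisfy \eqref{H} on $\Omega=\Phi(\D)$. Changing its sign if necessary, we may apply Lemma \ref{lem:restrict}. Let $\mathcal U$ be any basic neighborhood of $\psi_0\circ\Phi$ in $C^k(\bar\D)$, and put $\Phi_t=\Theta_t\circ\Phi$. Then $\Phi_t\to\Phi$ in $\mathcal E$. Since $D^k\psi_0$ is uniformly continuous, $(\psi_0-t)\circ\Phi_t\in\mathcal U$ for small $t$. On $\Omega_t$, the function $\psi_0-t$ satisfies \eqref{H}, has the same critical points as $\psi_0$, and has an invertible Schr\"odinger operator. By the first paragraph, $\Phi_t\in\mathcal O(\mathcal U)$. So $\Phi$ lies in the closure of $\mathcal O(\mathcal U)$ but not on its boundary, and hence $\Phi\in\mathcal O(\mathcal U)$. If $\psi_0$ has several critical points or a degenerate one, the same argument gives $\Phi\in\mathcal O'(\mathcal U)$. As $\mathcal U$ is arbitrary, the proposition follows.
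\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{thm:main}}

\begin{proof}
We may assume $k<\infty$, since every $C^\infty$ neighborhood contains the smooth functions of some $C^k$ neighborhood.

For (1), we claim that every $C^k$ neighborhood of $\psi_0$ contains a function that satisfies \eqref{H} and \eqref{ND} and splits. If $\Omega$ is generic, this is Proposition \ref{prop:generic}. If \eqref{ND} holds, then either $\psi_0$ itself splits or Proposition \ref{prop:unfold} applies. Proposition \ref{prop:split}, applied to this function, proves (1).

If $F'(\psi_0)>0$, then $K=\{0\}$, so we can argue under \eqref{ND}. Proposition \ref{prop:unfold} preserves the positivity of the potential. The last assertion of the theorem thus follows from Proposition \ref{prop:split}.

For (2), let $\psi$ be a steady state close to $\psi_0$ in $C^2$. It has exactly one critical point in $\bar\Omega$, and this is a strict global extremum. Every other nonempty level set is a union of Jordan curves, one of which may be $\partial\Omega$. Each curve encloses the critical point. Two curves at the same level would be nested and would have a second critical point between them. So all level sets are connected, and $\Delta\psi$ is constant on each of them by \eqref{SE}.
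\end{proof}

\subsection{Proofs of the corollaries}

\begin{lemma}\label{lem:ratio}
Let $\psi$ be a nonzero steady state that is not multivalued and satisfies $|\nabla\Delta\psi|\le C|\nabla\psi|$. Then $\Delta\psi=F(\psi)$ with $F$ Lipschitz. The inequality holds for every $C^4$ Morse steady state.
\end{lemma}

\begin{proof}
Let $J$ be the open set of nonzero regular values in the range of $\psi$. On $\psi^{-1}(J)$ we have $\Delta\psi=F_1(\psi)$, where $F_1\in C^1(J)$ and $|F_1'|\le C$. Let $F$ be a primitive of $\mathbf 1_JF_1'$. By Sard's theorem, $\psi$ maps the complement of $\psi^{-1}(J)$ to a null set, so $\nabla\psi=0$ almost everywhere on that complement. The Lipschitz function $\Delta\psi-F(\psi)$ thus has zero gradient almost everywhere. It is a constant, which we add to $F$.

At a nondegenerate critical point $p$, differentiating \eqref{SE} gives $\nabla\Delta\psi(p)=0$. Hence $|\nabla\Delta\psi|\le C|z-p|\le C'|\nabla\psi|$ near $p$, which proves the last statement.
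\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Only density needs proof. Let $\psi_0$ belong to one of the two classes and not be multivalued. By Lemma \ref{lem:ratio}, $\Delta\psi_0=F(\psi_0)$ with $F$ Lipschitz. In the first class, $F'$ is bounded below by a positive constant on the range of $\psi_0$, so the maximum principle and Hopf's lemma give $\nabla\psi_0\ne0$ on $\partial\Omega$. Hence Theorem \ref{thm:main}(1) applies in both cases. The approximating states have a disconnected level set, and so have more than one critical point. They satisfy \eqref{ASC} in the first case and are Morse in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:isolated}]
By Proposition \ref{prop:generic}, the interior of the neighborhood contains a good solution $\psi$, with nonlinearity $\tilde F$. We may assume that $\psi$ has the excluded form. Let $g$ range over a two-dimensional space of smooth functions supported in a compact interval $J$ interior to the range of $\psi$. For small $g$, the implicit function theorem gives a smooth solution $\psi_g$ in the neighborhood with nonlinearity $\tilde F+g$. If $\psi_g=\lambda\,\psi\circ\iota$, then $\lambda\neq0$ and $g=\lambda\tilde F(\cdot/\lambda)-\tilde F$ on $J$. A smooth one-parameter family cannot cover an open subset of a plane, so some $\psi_g$ is not of this form.
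\end{proof}

\appendix

\section{Facts from elliptic theory}

Let $N(z)=\frac1{2\pi}\log|z|$, and let $B_\rho$ be the disk of radius $\rho$ centered at the origin.

\begin{proposition}[Hartman--Wintner \cite{HW}]\label{prop:HW}
Let $u\not\equiv0$ be a $C^2$ function on a connected planar domain with $|\Delta u|\le C|u|$. If $u(p)=0$, then $u(p+z)=P(z)+o(|z|^m)$ for a nonzero homogeneous harmonic polynomial $P$ of some degree $m\ge1$.
\end{proposition}

The next lemma is the usual expansion of the Green function, for the operator $S$ of Section \ref{sec:pert}.

\begin{lemma}\label{lem:green}
Let $k\ge6$ and $0\in\Omega$. Let $r$ be Lipschitz on $\bar\Omega$ and $v=Sr$. Then
\[
\Big|\nabla v(0)+\int_\Omega\frac{z}{2\pi|z|^2}\,r\,dz\Big|\le C\|r\|_{L^1}.
\]
If $r(0)=0$, then also $|v_{xx}(0)-\int_\Omega N_{xx}\,r\,dz|\le C\int_\Omega|r|\,|z|^{-1}dz$.
\end{lemma}

\begin{proof}
Pairing $Lv-\sum\mu_i\eta_i=r$ with $K$ gives $|\mu|\le C\|r\|_{L^1}$. On functions orthogonal to $K$, the inverse of $L$ maps $L^{4/3}$ to $W^{2,4/3}\subset L^\infty$. By duality, $\|v\|_{L^4}\le C\|r\|_{L^1}$. The function $v_1=v-N*(\mathbf 1_\Omega r)$ solves $\Delta v_1=F'(\psi_0)v+\sum\mu_i\eta_i$. Interior $W^{2,4}$ estimates give $\|v_1\|_{C^1(B_\rho)}\le C\|r\|_{L^1}$ for a fixed small $\rho$, which is the first claim.

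Since $F'(\psi_0)\in C^1$, it follows that $|\nabla\Delta v_1(z)|\le C\int|r(z')|\,|z-z'|^{-1}dz'$ in $B_\rho$. The gradient estimate for Poisson's equation, applied to $\nabla v_1$, yields
\[
|D^2v_1(0)|\le C\|r\|_{L^1}+C\int_{B_\rho}\frac{|\nabla\Delta v_1|}{|z|}\,dz\le C\int_\Omega\big(1+\big|\log|z|\big|\big)|r|\,dz .
\]
This gives the second claim, because $\partial_x^2\big(N*(\mathbf 1_\Omega r)\big)(0)=\int_\Omega N_{xx}r$ when $r(0)=0$.
\end{proof}

\section{Endpoint Schauder estimates}

In this appendix $n\ge2$ and $k=n+2$. The functions $u$, $\psi$ and $R$ are smooth, and
\[
\Delta u=R(\psi)\ \text{ in }B_1,\qquad\|u\|_{L^\infty(B_1)}\le1,\qquad\|\psi\|_{C^{n+1,1/2}(B_1)}\le C_*.
\]
All constants depend only on $n$ and $C_*$.

\begin{lemma}\label{lem:end1}
If $\|R\|_{C^n(\psi(B_1))}\le1$, then $|D^ku(0)|\le C$.
\end{lemma}

\begin{proof}
Let $w=\partial^\beta u$ with $|\beta|=n$. Interior estimates give $|w|\le C$ on $B_{1/2}$. We have
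\[
\Delta w=R^{(n)}(\psi)\,(\nabla\psi)^\beta+E_1,
\]
where $E_1$ is bounded in $C^1$. Put $\rho=\kappa|\nabla\psi(0)|$, with $\kappa$ so small that $\rho\le1/4$ and $|\nabla\psi|$ is comparable to $\rho$ on $B_{2\rho}$. Outside $B_\rho$ we have $|\nabla\psi(z)|\le C|z|$.

If $\rho=0$, set $W=0$. Otherwise let $\zeta\in C_c^\infty(B_{2\rho})$ be a standard cutoff equal to $1$ on $B_\rho$. Define $Q$ by $Q''=R^{(n)}$ and $Q(\psi(0))=Q'(\psi(0))=0$, and set
\[
\alpha=\zeta\,(\nabla\psi)^\beta|\nabla\psi|^{-2},\qquad W=\alpha\,Q(\psi).
\]
Then
\[
\Delta W=\zeta R^{(n)}(\psi)(\nabla\psi)^\beta+E_2,\qquad E_2=Q'(\psi)(2\nabla\alpha\cdot\nabla\psi+\alpha\Delta\psi)+Q(\psi)\Delta\alpha .
\]
As functions of $z/\rho\in B_2$, $\alpha$ is $O(\rho^{n-2})$ in $C^{2,1/2}$, while $Q'(\psi)$ and $Q(\psi)$ are $O(\rho^2)$ and $O(\rho^4)$ in $C^1$. Hence $\|E_2\|_{C^{1/2}}\le C\rho^{n-1/2}\le C$ and $\|W\|_{L^\infty}+|D^2W(0)|\le C$.

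In both cases $E=\Delta(w-W)$ satisfies $|E(0)|\le C$ and $|E(z)-E(0)|\le C|z|^{1/2}$. The representation of $w-W$ by the Newtonian potential on $B_{1/2}$ now gives
\[
|D^2(w-W)(0)|\le C\Big(\|w-W\|_{L^\infty(B_{1/2})}+|E(0)|+\int_{B_{1/2}}\frac{|E(z)-E(0)|}{|z|^2}\,dz\Big)\le C.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:end2}
If $\psi>0$ in $B_1$ and $|R^{(i)}(t)|\le t^{n/2-i}$ for $t>0$ and $0\le i\le n$, then $|D^ku(0)|\le C$.
\end{lemma}

\begin{proof}
Write $\psi(0)=\rho^2$. If $\rho\ge1/2$, apply Lemma \ref{lem:end1} on a disk of fixed size. So let $\rho<1/2$. Positivity of $\psi$ gives $|\nabla\psi(0)|\le C\rho$. Using $\psi(z)+\psi(-z)>0$ for $|z|=\rho^{2/3}$, we also get $D^2\psi(0)\ge-C\rho^{2/3}$. Hence $q(z)=\frac12D^2\psi(0)z\cdot z+C\rho^{2/3}|z|^2$ is positive definite.

Fix $\kappa\le1/2$ so small that $\psi/\rho^2\in[1/2,2]$ on $B_{2\kappa\rho}$. Let $\zeta\in C_c^\infty(B_{2\kappa\rho})$ be a standard cutoff equal to $1$ on $B_{\kappa\rho}$. Up to a bounded harmonic function in $B_1$, we have $u=u_1+u_2$, where
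\[
u_1=N*\big(\zeta R(\psi)\big),\qquad u_2=N*\big(\mathbf 1_{B_1}(1-\zeta)R(\psi)\big).
\]
The function $\kappa^{-2}\rho^{-k}(u_1(\kappa\rho z)-u_1(0))$ is bounded on $B_1$. Its Laplacian there is $\tilde R(\tilde\psi)$, where $\tilde\psi(z)=\rho^{-2}\psi(\kappa\rho z)$ is bounded in $C^{n+1,1/2}$ and $\tilde R(t)=\rho^{-n}R(\rho^2t)$ is bounded in $C^n([1/2,2])$. Lemma \ref{lem:end1} gives $|D^ku_1(0)|\le C$.

In complex notation, the derivatives of $N$ of order $k$ are linear combinations of the real and imaginary parts of $z^{-k}$. The annulus $\kappa\rho<|z|<\rho$ contributes $O(1)$ to $D^ku_2(0)$. It remains to bound $\int_{\rho<|z|<1}z^{-k}R(\psi)\,dx\,dy$. In this region $0<\psi,q\le C|z|^2$, so
\[
|z|^{-k}|R(\psi)-R(q)|\le C|z|^{-4}|\psi-q|\le C\big(\rho|z|^{-3}+\rho^{2/3}|z|^{-2}+|z|^{-1}\big).
\]
The right side has bounded integral, so we may replace $\psi$ by $q$. With $q_\theta=q(e^{i\theta})$, polar coordinates give
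\[
\int_{\rho<|z|<1}z^{-k}R(q)\,dx\,dy=\int_0^{2\pi}e^{-ik\theta}q_\theta^{n/2}\int_{\rho\sqrt{q_\theta}}^{\sqrt{q_\theta}}\frac{R(s^2)}{s^{n+1}}\,ds\,d\theta .
\]
The inner integrand is at most $1/s$ in absolute value. Replacing the inner limits by $\rho$ and $1$ thus produces an error of at most $\int q_\theta^{n/2}|\log q_\theta|\,d\theta\le C$. What is left is a multiple of $\int_0^{2\pi}e^{-ik\theta}q_\theta^{n/2}d\theta$, and this integral vanishes. For even $n$, $q_\theta^{n/2}$ is a trigonometric polynomial of degree at most $n<k$. For odd $n$, $k$ is odd and $q_\theta$ is $\pi$-periodic. (This cancellation is Newton's theorem that an elliptical shell exerts no force in its cavity.)
\end{proof}

\end{document}
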